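\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\newtheorem*{mainthm}{Main Theorem}
\newcommand{\mc}{\mathbb{C}}
\newcommand{\hc}{\hat{\mathbb{C}}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof that almost every real quadratic Julia set is poly-time.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dudko and Yampolsky that Julia sets of Collet-Eckmann rational maps, and hence almost all real quadratic Julia sets, are computable in polynomial time. One application of Montel's theorem replaces the analysis of critical orbits.
\end{abstract}

\section{Introduction.}

Iterating a chaotic map on a computer loses accuracy at an exponential rate, so only short pieces of orbits can be trusted. Pictures of Julia sets are nevertheless made from such pieces. A natural measure of the cost of a picture is the time needed to decide whether one pixel of size $2^{-n}$ should be colored, with the coefficients of the map supplied on request. The set is called \emph{poly-time} if this time is polynomial in $n$.

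The cost can be prohibitive even for $f_c(z)=z^2+c$. Some of the Julia sets $J_c$ are not computable at all \cite{BY}. Others are computable with arbitrarily high complexity \cite{BBY06}, and this happens also for real $c$ \cite{RY}. This leads to the following question.

\medskip\noindent
{\bf Question.} {\sl Are the parameters for which $J_c$ fails to be poly-time negligible in the sense of measure?}

\medskip\noindent
Polynomial bounds were obtained for hyperbolic maps by Braverman \cite{Bra04} and Rettinger \cite{Ret}, for parabolic maps by Braverman \cite{Bra06}, for maps with non-recurrent critical orbits by Dudko \cite{Du}, and for the Feigenbaum map by Dudko and Yampolsky \cite{DYF}. For real parameters the answer is the main result of \cite{DY}, which we prove again here.

\begin{mainthm}[Dudko and Yampolsky]
The set of $c\in\mathbb R$ for which $J_c$ is not poly-time has Lebesgue measure zero.
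\end{mainthm}

As in \cite{DY}, we treat all rational maps with exponential shrinking of components. The algorithm is the familiar distance estimator: follow the orbit of $z$ until it moves away from the Julia set, say at time $k$, and take $1/|Df^k(z)|$ as the distance from $z$ to the Julia set. Koebe's theorem shows that the true distance is not much smaller. The difficulty is to show that it is not much larger. For this, \cite[Proposition 2.4]{DY} cuts the orbit into $O(\sqrt k)$ blocks, bounds the degree on each block by a recurrence estimate of Przytycki \cite{Prz}, and applies a distortion lemma of Przytycki and Rohde \cite{PR} to each block.

None of this is needed. If a disk misses the Julia set, then so do all its forward images. Montel's theorem therefore bounds the derivatives of all iterates at its center, however close the images come to critical points. We also do without the classification of Fatou components and the computability theorem of \cite{BBY07}, both of which are used in \cite{DY}.

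The resulting bound is sharper: it loses a constant factor, where that of \cite{DY} loses $C^{\sqrt k}$. This matters for the running time. The last step of \cite{DY} splits a pixel into subpixels smaller by the lost factor, which gives $e^{O(\sqrt n)}$ subpixels rather than polynomially many. Here their number is bounded. (These comments refer to the arXiv text of \cite{DY}; I have not seen the journal version.)

The outline of the algorithm, the use of Koebe's theorem and the final subdivision follow \cite{DY} and its predecessors; see \cite[Section 3]{Bra06}. Constant-factor distance estimates also have a history. Milnor, following Fisher, gives one for superattracting basins \cite[Appendix G]{Mil}, and Dudko proves one for subhyperbolic maps \cite{Du}. As I recall, Graczyk and Smirnov \cite{GS} use one in attracting basins. I claim no novelty for the function theory. The contribution is the observation that Montel's theorem disposes of the hard part of \cite{DY}.

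\subsection{Background on computability}

We use the standard model of \cite{BY}. A Turing machine has access to an \emph{oracle} which returns the coefficients of a rational map with error less than $2^{-p}$, at the cost of $p$ steps.

\begin{Def}\label{DefComp}
A compact set $K\subset\mc$ is computable in time $t(n)$ if some machine, given $n$ and $z\in2^{-n}(\mathbb Z+i\mathbb Z)$, halts within $t(n)$ steps with output $0$ or $1$, the output being $1$ whenever $\dist(z,K)\leqslant2^{-n}$ and $0$ whenever $\dist(z,K)\geqslant2\cdot2^{-n}$. It is poly-time if $t$ can be taken to be a polynomial.
\end{Def}

For $K\subset\hc$ one uses the spherical metric $|dz|/(1+|z|^2)$, and grids in the unit disks of the two charts $z$ and $1/z$. From now on, unless stated otherwise, distances, the Hausdorff distance $d_H$, the open disks $B(x,t)$ and the norms $|Dg|$ of derivatives are spherical. Rotations of the sphere are isometries, and $\dist(0,\zeta)=\arctan|\zeta|\leqslant|\zeta|$. A \emph{rational point} is an element of $(\mathbb Q+i\mathbb Q)\cup\{\infty\}$.

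\subsection{Collet-Eckmann maps and the principal result}

Let $f$ be a rational map of degree at least $2$, with Julia set $J$. We use the following elementary facts \cite{Mil}: $J$ is compact and completely invariant; it is also the Julia set of each iterate of $f$; it contains all the repelling periodic points, of which there are infinitely many; and the backward orbit of any point of $J$ is dense in $J$.

The map $f$ is \emph{hyperbolic} if it expands some Riemannian metric near $J$. It is \emph{Collet-Eckmann} if it has no parabolic cycles and there are $A,\gamma>0$ such that $|Df^k(f(c))|\geqslant Ae^{\gamma k}$ for all $k\geqslant 1$ and all critical points $c\in J$ whose forward orbits meet no further critical point.

\begin{Def}\label{DefESC}
The map $f$ has exponential shrinking of components (ESC), with constants $0<\lambda<1$ and $r>0$, if for all $x\in J$ and $k\geqslant1$ each component of $f^{-k}(B(x,r))$ has diameter at most $\lambda^k$.
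\end{Def}

The reduction of the Main Theorem to ESC maps is that of \cite{DY}. It rests on two published results.

\begin{Th}[Avila and Moreira \cite{AM}]\label{ThAM}
For Lebesgue almost every $c\in\mathbb R$, the map $f_c$ is hyperbolic or Collet-Eckmann.
\end{Th}

\begin{Th}[Przytycki, Rivera-Letelier and Smirnov \cite{PRS}]\label{ThPRS}
Hyperbolic and Collet-Eckmann rational maps have ESC.
\end{Th}

(The hyperbolic case is immediate from uniform expansion.) What we prove is Theorem 1.12 of \cite{DY}, without the recurrence constant that is part of the input there.

\begin{Th}\label{ThMain}
For every $d\geqslant2$ there is an oracle machine with the following property. Let $f$ be a rational map of degree $d$ having ESC with dyadic constants $\lambda,r$, and suppose that
\begin{equation}\label{EqCrit}
\text{no critical point $c$ of $f$ satisfies } 0<\dist(c,J)<r.
\end{equation}
Given $\lambda$, $r$ and an oracle for $f$, the machine computes $J$ in time $O(n^2\log n\log\log n)$. The implied constant depends on $f,\lambda,r$.
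\end{Th}

ESC persists when $\lambda$ is increased and $r$ is decreased, so every ESC map has dyadic constants satisfying \eqref{EqCrit}. Thus Theorems \ref{ThAM}, \ref{ThPRS} and \ref{ThMain} give the Main Theorem. The passage to the Euclidean metric is made at the end of Section \ref{SecAlg}.

\section{Proof of Theorem \ref{ThMain}.}

\subsection{Distance bounds.}

We need two classical theorems (see e.g.\ \cite{Con}).

\begin{Th}[Montel]\label{ThMontel}
The holomorphic maps $g$ from the unit disk to $\hc\setminus\{0,1,\infty\}$ form a normal family. In particular, $|Dg(0)|\leqslant C_0$ for all of them, where $C_0$ is an absolute integer constant.
\end{Th}

\begin{Th}[Koebe]\label{ThKoebe}
If $\varphi:\{|\zeta|<t\}\to\mc$ is univalent and $\varphi(0)=0$, then the image of $\varphi$ contains $\{|\zeta|<t|\varphi'(0)|/4\}$.
\end{Th}

Let $f,\lambda,r$ be as in Theorem \ref{ThMain}, and write
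$$\delta(z)=\dist(z,J),\qquad D_L(z)=\max_{0\leqslant k\leqslant L}|Df^k(z)|\geqslant1.$$
Fix the following data:
\begin{itemize}
\item an integer $m\geqslant1$ with $\lambda^m\leqslant\min\{r/8,1/2\}$;
\item an integer $\Lambda\geqslant2$ which is a Lipschitz constant on $\hc$ for both $f$ and $|Df|$;
\item an integer $C\geqslant C_0\max|Dh|$, where $h$ is a M\"obius map sending $0,1,\infty$ into $J$;
\item a finite set $S$ of rational points with $d_H(S,J)\leqslant r/3$.
\end{itemize}
Put $\epsilon=r\Lambda^{-m-2}\leqslant r/8$, and note that $\delta(f(z))\leqslant\Lambda\delta(z)$. For a single map, which is all that the Main Theorem requires, these data can be written into the program. Section \ref{SecConst} shows how a machine finds them from $\lambda$, $r$ and the oracle.

\begin{Prop}\label{PropDist}
For every $z\in\hc$ and $L\geqslant1$:
\begin{itemize}
\item[(a)] $\delta(z)\leqslant C/D_L(z)$;
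\item[(b)] if $\delta(f^L(z))<r$, then $\delta(z)\leqslant\lambda^L$;
\item[(c)] if $\delta(f^L(z))\geqslant\epsilon$, then $\delta(z)\geqslant\epsilon/(8D_L(z))$.
\end{itemize}
\end{Prop}

\begin{proof}
(a) We may assume $\delta(z)>0$. Let $R$ be a rotation with $R(0)=z$. The map $\zeta\mapsto R(\delta(z)\zeta)$ sends the unit disk into $B(z,\delta(z))$, which misses $J$. Since $J$ is completely invariant, for every $k\geqslant0$ the map $g(\zeta)=h^{-1}\circ f^k\circ R(\delta(z)\zeta)$ omits $0,1,\infty$. By Theorem \ref{ThMontel},
$$\delta(z)\,|Df^k(z)|=|D(h\circ g)(0)|\leqslant C.$$

(b) Choose $x\in J$ with $f^L(z)\in B(x,r)$. The component of $f^{-L}(B(x,r))$ containing $z$ is mapped onto $B(x,r)$, so it meets $J$. Its diameter is at most $\lambda^L$.

(c) First, every critical value $v$ of an iterate of $f$ with $\delta(v)<r\Lambda^{-m}$ lies in $J$. Indeed, $v=f^j(c)$ for some critical point $c$ of $f$ and some $j\geqslant1$, and $\delta(f^{j+m}(c))<r$. By (b), $\delta(c)\leqslant\lambda^{j+m}<r$, so $c\in J$ by \eqref{EqCrit}.

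Let $k\leqslant L$ be the first time that $w=f^k(z)$ satisfies $\delta(w)\geqslant\epsilon$. If $k=0$ we are done. Otherwise $\delta(w)<\Lambda\epsilon$, and for a point $x\in J$ nearest to $w$ we have
$$B:=B(w,\epsilon)\subset B(x,r\Lambda^{-m})\setminus J,$$
because $\Lambda+1\leqslant\Lambda^2$. So $B$ contains no critical value of $f^k$, and there is a univalent branch $\varphi$ of $f^{-k}$ on $B$ with $\varphi(w)=z$. Its image misses $J$, and has diameter less than $1$ by ESC.

Rotate the source and the target of $\varphi$ so that $w$ and $z$ both become $0$. Then $\varphi$ is univalent on $\{|\zeta|<\epsilon\}$, with $|\varphi|<\tan1<2$. By Theorem \ref{ThKoebe} its image contains $\{|\zeta|<s\}$, where $s=\epsilon/(4|Df^k(z)|)$. Hence $s\leqslant2$, and $\delta(z)\geqslant\arctan s\geqslant s/2$.
\end{proof}

\subsection{The algorithm.}\label{SecAlg}

The following test takes an integer $n\geqslant1$ and a rational point $z$ written with $O(n)$ bits. Put $L=mn$.

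\begin{itemize}
\item[(1)] Compute a rational $\alpha$ within $r/24$ of $\dist(f^L(z),S)$.
\item[(2)] Compute a rational $\beta$ within $1$ of $D_L(z)$.
\item[(3)] Return $1$ if $\alpha<r/2$ or $\beta\geqslant2^n+1$. Otherwise return $0$.
\end{itemize}

\begin{Prop}\label{PropTest}
If the test returns $1$, then $\delta(z)\leqslant C2^{-n}$. If it returns $0$, then $\delta(z)>\epsilon2^{-n}/16$. It runs in time $O(n^2\log n\log\log n)$.
\end{Prop}

\begin{proof}
We apply the three parts of Proposition \ref{PropDist}. By the choice of $S$, the number $\alpha$ is within $3r/8$ of $\delta(f^L(z))$. If $\alpha<r/2$, then (b) gives $\delta(z)\leqslant\lambda^{mn}\leqslant2^{-n}$. If $\beta\geqslant2^n+1$, then (a) gives $\delta(z)\leqslant C2^{-n}$. If neither holds, then $\delta(f^L(z))\geqslant r/8\geqslant\epsilon$ and $D_L(z)<2^{n+1}$, so (c) gives $\delta(z)>\epsilon2^{-n}/16$.

For the running time, represent each point by a coordinate $u=z$ or $u=1/z$ with $|u|\leqslant2$. In these charts
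\begin{equation}\label{EqChart}
f=\frac{P(u)}{Q(u)},\qquad |Df|=\frac{|P'Q-PQ'|\,(1+|u|^2)}{|P|^2+|Q|^2},
\end{equation}
where $P,Q$ are coprime polynomials, so that $|P|^2+|Q|^2$ is bounded away from zero. Thus $f$ and $|Df|$ can be evaluated with error $2^{-p}$ by $O(1)$ arithmetic operations on numbers of $p+O(1)$ bits. Working at this precision, we obtain $f^k(z)$ with error at most $\Lambda^{k+1}2^{-p}$, by induction on $k$. Each $|Df^k(z)|$ with $k\leqslant L$ is a product of at most $L$ factors $|Df(f^j(z))|\leqslant\Lambda$, so these products are obtained successively with error $\Lambda^{O(L)}2^{-p}$. Hence $p=O(n)$ suffices. The test performs $O(n)$ operations on $O(n)$-bit numbers, and fast multiplication gives the stated bound.
\end{proof}

Now let $n$ and $z$ be as in Definition \ref{DefComp}. Put $N=n+n_0$, where $n_0$ is the least integer with $2^{n_0}>2C$. Choose rational points $y_1,\dots,y_q\in B(z,\frac32\,2^{-n})$ so that every point within $2^{-n}$ of $z$ is within $\epsilon2^{-N}/16$ of some $y_i$. A square grid in a chart does this with $q$ bounded independently of $n$ and $z$. Run the test on each pair $(N,y_i)$, and output $1$ exactly when some run returns $1$.

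If $\delta(z)\leqslant2^{-n}$, then $\delta(y_i)\leqslant\epsilon2^{-N}/16$ for some $i$, so the output is $1$. If $\delta(z)\geqslant2\cdot2^{-n}$, then $\delta(y_i)\geqslant2^{-n-1}>C2^{-N}$ for all $i$, so the output is $0$. Thus $J$ is computed in the time claimed.

If $J\subset\mc$, then only points of a fixed bounded disk need testing. On that disk the Euclidean and spherical metrics are comparable, so Proposition \ref{PropTest} holds for the Euclidean distance with a larger $C$, and the same subdivision applies. This completes the proof of the Main Theorem.

\subsection{Finding the constants.}\label{SecConst}

To obtain one machine for all maps of degree $d$, it remains to compute $m,\Lambda,C$ and $S$. This computation does not involve $n$ or $z$, so it adds only a constant to the running time. We use the standard fact that the roots of a polynomial can be approximated to any accuracy from an oracle for its coefficients \cite{Wey}.

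The integer $m$ is read off from $\lambda$ and $r$. Evaluation on finer and finer grids yields a positive lower bound for $|P|^2+|Q|^2$ on $|u|\leqslant2$. By \eqref{EqChart}, this gives $\Lambda$ and the precision constants used above.

Next, approximate the periodic points and their multipliers, for increasing periods and accuracies, until three distinct points are certified to be repelling. They lie in $J$, and as simple roots of polynomial equations they can be computed to any accuracy. They determine $h$, and hence $C$, the absolute constant $C_0$ being part of the program.

Finally, let $a$ be one of these three points. The finite sets $S_j=\bigcup_{i=0}^j f^{-im}(a)\subset J$ can be approximated arbitrarily well in the Hausdorff distance.

\begin{Lm}
The inequality $d_H(S_j,S_{j+1})<r/8$ holds for all large $j$. Whenever it holds, $d_H(S_j,J)\leqslant r/4$.
\end{Lm}

\begin{proof}
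The sets $S_j$ increase and their union is dense in $J$, which gives the first claim. For the second, let $X=\bigcup_{x\in S_j}B(x,r/4)$. If $f^m(y)\in B(x,r/4)$ with $x\in S_j$, then by ESC the point $y$ is within $\lambda^m\leqslant r/8$ of $f^{-m}(x)\subset S_{j+1}$, and so $y\in X$. Thus $f^{-m}(X)\subset X$. Since $a\in X$, the set $X$ contains every $S_i$, and its closure contains $J$.
\end{proof}

The machine searches for a $j$ satisfying this strict inequality, and takes for $S$ a rational approximation of $S_j$ within $r/12$. This proves Theorem \ref{ThMain}. \qed

\end{document}
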